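# Minimum Spanning Forests in O(log D + log log n) MPC Rounds with Linear Total Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic massively parallel algorithm that computes an exact minimum spanning forest in $O(\log D_{\rm MST}+\log\log n)$ rounds. It uses $O(n^\delta)$ words per machine and $O(m+n)$ words in total. Here $D_{\rm MST}$ is the smallest diameter of a minimum spanning forest. The best previous bound with linear total memory was $O(\log n)$, even for small $D_{\rm MST}$. This answers a question of Coy, Czumaj, Mishra and Mukherjee. The method resembles the contract-then-sparsify idea of Farhadi, Liu and Shi but handles all weight thresholds at once.

## 1. Introduction

In the low-space MPC model, a graph with $n$ vertices and $m$ edges is spread over machines with $O(n^\delta)$ words each, for a fixed $\delta\in(0,1)$. In each round a machine computes locally, then sends and receives $O(n^\delta)$ words. The total memory is *linear* if it is $O(m+n)$.

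The diameter of a graph means the largest hop diameter of a component. Let $D_{\rm MST}$ be the smallest diameter of a minimum spanning forest (MSF) of the input.

### Previous results

* **Connectivity.** With linear memory, the components of a graph of diameter $d$ can be found in $O(\log d+\log\log n)$ rounds. This is due to Behnezhad et al. [6], improving on Andoni et al. [2]. Coy and Czumaj [7] made it deterministic. On forests, $O(\log d)$ rounds suffice [5].
* **MSF with polynomially more memory.** With total memory $(m+n)^{1+\Omega(1)}$, an MSF can be found in $O(\log D_{\rm MST})$ rounds [2, 7].
* **MSF with linear memory.** The best bound is $O(\log n)$ rounds, by simulating PRAM algorithms. According to [8], no $o(\log n)$ bound was known for small $D_{\rm MST}$, even with $(m+n)\,\mathrm{polylog}\,n$ memory.
* **Lower bound.** Under the 1-vs-2-cycle conjecture, $\Omega(\log D_{\rm MST})$ rounds are necessary [7, 8].

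Coy, Czumaj, Mishra and Mukherjee [8] showed how to *verify* a given tree in a number of rounds logarithmic in its diameter. For *finding* one, they proposed "the target bound of $O(\log D_{\rm MST})$ rounds, or possibly $O(\log D_{\rm MST}+\log\log n)$ rounds". They wrote: "Whether the $\Omega(\log n)$ round barrier can be broken with optimal global memory is a major open question in the area."

To our knowledge the question has remained open. Recent sublogarithmic algorithms, such as [14], compute approximate trees in metric spaces.

### New results

Let $G_\tau$ be the spanning subgraph formed by the edges of weight at most $\tau$. Define the *bottleneck diameter*
$$D=D(G)=\max\{2,\ \max_\tau \operatorname{diam}(G_\tau)\}.$$
If two vertices are connected in $G_\tau$, then their path in any MSF lies in $G_\tau$. Hence $D\le\max\{2,D_{\rm MST}\}$. The gap can be large: the complete graph with $w(v_iv_j)=nj-i$ for $i<j$ has $D=2$ and $D_{\rm MST}=n-1$.

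For a memory parameter $M$ with $m+2n\le M\le n^{O(1)}$, put
$$\Lambda=\log\Big(2+\frac{\log n}{\log (M/n)}\Big)=O(\log\log n).$$

**Theorem 1.** An MSF can be computed deterministically in $O(\log D+\Lambda)$ rounds with $O(n^\delta)$ words per machine and $O(M)$ words in total. Weights may be tied, and $D$ need not be known. In particular, $O(\log D_{\rm MST}+\log\log n)$ rounds suffice with linear memory.

With linear memory the bound becomes $O(\log D_{\rm MST})$ whenever $D_{\rm MST}\ge\log^\varepsilon n$ or $m\ge n^{1+\varepsilon}$, for fixed $\varepsilon>0$. This matches the conditional lower bound.

**Theorem 2.** There is an always-correct randomized MSF algorithm with linear memory and $O(\log D+\log\log n)$ rounds. With probability $1-e^{-\Omega(n)}$, its communication summed over all rounds is $O(m+n\log^{O(1)}n)$ words.

**Corollary 3.** A rooted spanning forest and all bridges of a graph of diameter $d\ge 2$ can be computed deterministically in $O(\log d+\Lambda)$ rounds with total memory $O(M)$.

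The algorithms of [2, 3] for these two problems take $O(\Lambda\log d)$ rounds.

**What remains open.** We do not remove the additive $\log\log n$ for sparse graphs with very small $D_{\rm MST}$. With equal weights we have $D_{\rm MST}\le 2d$, and the size of an MSF gives the number of components. Removing the term would therefore count components in $O(\log d)$ rounds with linear memory, which is not known for general graphs (see [5]).

### Ideas and credit

Farhadi, Liu and Shi [9] compute connected components in linear work as follows. They first contract the graph, which gives each vertex spare resources without worsening the parameter that governs the running time. They then run the expensive neighbourhood doubling only on a sparse *skeleton*, in which low-degree vertices keep all their edges and high-degree vertices keep few. Finally, they sample edges and repair the result using the lemma of Karger, Klein and Tarjan [12].

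An MSF requires connectivity in every $G_\tau$, and there is no room for a separate run per threshold. We show that one skeleton, similar to theirs, serves all thresholds, provided each vertex keeps its *lightest* edges. At each threshold, a vertex then either has all its edges in the skeleton or has a cheap link to a much smaller set of representatives. Edges outside the skeleton are moved up to the representatives without being copied. Theorem 2 adds the sampling step.

Levels with doubly exponential budgets come from [2, 6, 13]. The final structure is a bottleneck analogue of the pivots and bunches of Thorup and Zwick [16]. Moving edges to pivots resembles the subemulators of [4]. The main new step is Lemma 8, which shows that all levels make progress concurrently, at every threshold.

## 2. Preliminaries

Logarithms are to base 2, and $n$ is sufficiently large in terms of $\delta$. The input graph is simple. Weights occupy $O(1)$ words and are only compared.

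Let $\beta(u,v)$ be the least $\tau$ for which $u$ and $v$ are connected in $G_\tau$. Set $\beta(u,u)=-\infty$, and set $\beta(u,v)=+\infty$ if there is no such $\tau$.

**Primitives.** Sorting, prefix sums and predecessor search on $N\le n^{O(1)}$ records take $O(1)$ deterministic rounds on $O(1+N/n^\delta)$ machines ([11]; see [7, §2.2]). So do batched table lookups, minima within groups, and removal of duplicates.

**Derandomization.** We use conditional expectations as in [7, 10]. Let $f$ be a function of an $O(\log n)$-bit seed. Suppose $f$ is a sum of polynomially bounded integer terms, each computable on one machine. Then a seed with $f\le\mathbb E f$ can be found in $O(1)$ rounds.

To find it, fix $\lfloor(\delta/2)\log n\rfloor$ bits at a time. Each machine computes its conditional sum for every value of these bits. The resulting vectors are added along a tree of fan-in $n^{\delta/2}$, and the best value is chosen. Pairwise independent sampling at a rate $2^{-k}$ with $k=O(\log n)$ needs only $O(\log n)$ seed bits.

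**Lemma 4 (hitting set).** Let $b\le n^{\delta/4}$ be a power of 4. Given at most $N$ sets of size $b$ in a universe of size at most $N$, we can find a hitting set of size at most $2N/\sqrt b$ in $O(1)$ rounds, using $O(Nb+n^\delta)$ memory.

*Proof.* Sample elements pairwise independently with probability $1/\sqrt b$. By Chebyshev's inequality, each set is missed with probability at most $1/\sqrt b$. Add one element from each missed set. The number of sampled elements plus the number of missed sets has expectation at most $2N/\sqrt b$. Derandomize this sum. ∎

**Lemma 5 (contraction).** In $O(1)$ rounds and linear memory, we can contract a subset of some MSF so that the number of non-isolated vertices drops by at least a quarter and $D$ does not increase.

*Proof.* Each non-isolated vertex chooses its lightest edge, with ties broken by a fixed total order on the edges. All chosen edges lie in one MSF.

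Give the vertices pairwise independent fair bits. Merge $v$ into its chosen neighbour if $v$ has bit 0 and the neighbour has bit 1. In expectation a quarter of the vertices merge, and we derandomize this count. The contracted edges form disjoint stars. Delete loops and isolated vertices, and keep only a lightest edge from each parallel class.

Fix $\tau$. A contracted edge of weight at most $\tau$ belongs to $G_\tau$, so contracting it does not increase the diameter of $G_\tau$. If a contracted edge is heavier than $\tau$, then the leaf that chose it is isolated in $G_\tau$. Merging that leaf just deletes it from $G_\tau$. ∎

Put $\sigma=\max\{M/n,\log^{20}n\}$. Call a graph *small* if it has at most $M$ edges and at most $2M/\sigma$ vertices.

Repeating Lemma 5 reduces the input to at most $M/\sigma$ vertices in $O(\Lambda)$ rounds. Indeed, nothing is needed if $M/n\ge\log^{20}n$. Otherwise $O(\log\log n)$ repetitions suffice, and $\Lambda=\Theta(\log\log n)$. The symbol $n$ always denotes the original number of vertices.

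## 3. One skeleton for all thresholds

Throughout Sections 3 and 4, $G=(V,E)$ is small.

### Parameters

Set $R=\lceil20\log n\rceil$ and $\kappa=\lfloor(\delta/8)\log n\rfloor$. Define
$$k_0=\min\{\kappa,\lfloor\tfrac18\log\sigma\rfloor\},\qquad k_{i+1}=\min\{\kappa,\lfloor\tfrac98k_i\rfloor\},\qquad b_i=4^{k_i},$$
$$N_0=2M/\sigma,\qquad N_{i+1}=N_i\,b_i^{-1/4}.$$
Let $L$ be the least index with $N_{L+1}<1$.

The $k_i$ grow geometrically until they reach $\kappa$, which takes $O(\Lambda)$ steps. After that, each step divides $N_i$ by $n^{\Omega(\delta)}$. Since $N_0\le2n$, we get $L=O(\Lambda)$.

Since $b_0\ge\frac14\log^5n$, we have
$$(2R)^4\le b_i\le n^{\delta/4}.\tag{1}$$
Also $b_{i+1}^2\le b_i^{9/4}$, so $N_ib_i^2\le N_0b_0^2\le2M/\sqrt\sigma$. Therefore
$$\sum_{i\le L}N_ib_i^2\le M/\log^9n.\tag{2}$$

### The state

A *node* is a pair $x=(v,i)$. It is a copy of the vertex $v$ at *level* $\ell(x)=i$. We apply $\beta$ to nodes through their underlying vertices. There are two kinds of weighted edges.

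* A *flat edge* joins two nodes of the same level. The flat edges form a simple graph.
* An *up-edge* leads from a node of level $i$ to a node of level $i+1$.

Nodes and up-edges are never deleted. Initially the nodes are $(v,0)$ for $v\in V$, the flat edges are those of $G$, and there are no up-edges.

Let $a(x)$ be the least weight of an up-edge leaving $x$, and let $p(x)$ be the upper end of that edge. If there is none, $a(x)=+\infty$. A flat edge $xy$ is *light at $x$* if $w(xy)<a(x)$. The edges that are light at one or both ends form the skeleton.

### One iteration

Each step acts on all levels in parallel.

1. **Promote.** A level-$i$ node is *saturated* if at least $b_i$ edges are light at it. Each saturated node forms the set of other ends of its $b_i$ lightest flat edges. Use Lemma 4 to find a hitting set $Z_i$ for these sets, taking $Z_i=\emptyset$ if there are none. For each $(v,i)\in Z_i$, create the node $(v,i+1)$ and an up-edge $(v,i)\to(v,i+1)$ of weight $-\infty$, unless they already exist. Call this up-edge a *twin edge*.

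2. **Relax.** Simultaneously, each node $x$ finds a flat edge $xy$ minimizing $\max\{w(xy),a(y)\}$. If this value is less than $a(x)$, add an up-edge $x\to p(y)$ with that weight.

3. **Rebuild.** Using the updated $a$ and $p$, replace the flat edges by the following.
   * **(Keep)** Every edge that is light at one of its ends.
   * **(Square)** For each node $x$ and each two edges $xy,xz$ light at $x$, the edge $yz$ with the larger of their weights.
   * **(Lift)** For each flat edge $xy$ with $a(x),a(y)<+\infty$, the edge $p(x)p(y)$ with weight $\max\{w(xy),a(x),a(y)\}$.
   * **(Join)** For each two up-edges $x\to y$ and $x\to z$, the edge $yz$ with the larger of their weights.

   Discard loops, and keep one lightest edge from each parallel class.

*Time $t$* is the moment after $t$ iterations. The algorithm stops after the first iteration that leaves the nodes and weighted edges unchanged. In the analysis we let it run forever.

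**Lemma 6 (cost).** After Relax, fewer than $b_i$ edges are light at any level-$i$ node. During the first $R$ iterations, level $i$ has at most $N_i$ nodes, and each iteration takes $O(1)$ rounds and $O(M)$ memory.

*Proof.* Steps 1 and 2 only decrease $a$, so the first claim holds for unsaturated nodes. If $x$ is saturated, one of its $b_i$ lightest edges leads to some $z\in Z_i$. After Promote we have $a(z)=-\infty$, so after Relax we have $a(x)\le w(xz)$. Fewer than $b_i$ edges at $x$ are strictly lighter than $xz$.

By induction on $i$, Lemma 4 and (1), level $i+1$ receives at most $R\cdot2N_i/\sqrt{b_i}\le N_{i+1}$ nodes. In particular, the levels above $L$ stay empty.

A node has at most $R+1\le b_i$ outgoing up-edges. Thus Keep, Square and Join produce at most $2b_i^2$ edges per level-$i$ node. Lift produces at most one edge per old flat edge. By (2), the number of flat edges never exceeds $M+2RM/\log^9n=O(M)$.

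To implement an iteration, sort the flat edges by endpoint and weight, and attach the values $a$ and $p$ by lookups. The at most $b_i$ selected edges of a node, its up-edges, and their $O(b_i^2)$ pairs fit on one machine by (1). The hitting sets are computed on separate groups of machines, one group per level. ∎

**Lemma 7 (soundness).** Identify all copies of each vertex. Then the ends of every edge $e$ at time $t\ge1$ are joined by a walk of at most 5 edges present at time $t-1$, each of weight at most $w(e)$. Consequently they are joined in $G_{w(e)}$ by a walk of at most $5^t$ edges. In particular, $w(xy)\ge\beta(x,y)$ for every edge $xy$.

*Proof.* A twin edge needs no edges, and an old up-edge needs one. An up-edge added by Relax needs at most two. The edges made by Keep, Square, Lift and Join therefore need at most $1$, $2$, $2+1+2$ and $2+2$ edges, respectively. ∎

## 4. Convergence

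Fix a real threshold $\tau$. It is used only in the analysis.

A *$\tau$-walk* uses flat edges and up-edges of weight at most $\tau$, in either direction. A node $x$ is *linked* if $a(x)\le\tau$, and *free* otherwise. Linked nodes stay linked. Every flat edge of weight at most $\tau$ at a free node is light at that node.

For a walk $P=(x_0,\dots,x_k)$, define
$$\Phi(P)=\sum_{q=0}^k32^{-\ell(x_q)}.$$

**Lemma 8 (progress).** If $P$ is a $\tau$-walk from $x$ to $y$ at time $t$, then at time $t+1$ there is a $\tau$-walk $P'$ from $x$ to $y$ with
$$\Phi(P')\le\tfrac{15}{16}\Phi(P)+32^{-\ell(x)}+32^{-\ell(y)}.$$

*Proof.* Steps 1 and 2 delete nothing, so $P$ is still a $\tau$-walk when Rebuild starts. "Linked" and "free" refer to that moment. We work with positions on $P$, since nodes may repeat.

Call an interior position *low* if neither of its two neighbours on $P$ has a smaller level. Call a low position *liftable* if it is linked and each of its same-level neighbours on $P$ is linked.

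At a free low position both steps of $P$ are flat, because an outgoing up-edge of weight at most $\tau$ would make the node linked. Let $I$ be a maximal set of pairwise non-consecutive free low positions. Let $X$ consist of $I$ and all liftable positions.

*Constructing $P'$.* We allow steps that stay at a node, and delete the repetitions at the end. This deletion only lowers $\Phi$.

First replace each flat step $u,v$ with both ends linked by $u,p(u),p(v),v$. Lift supplies the middle edge. Every other flat step has a free end, so Keep preserves it. Up-edges persist. The expanded walk is therefore a $\tau$-walk at time $t+1$. Each position causes at most two insertions, each one level higher. So $\Phi$ grows by at most $\frac2{32}\Phi(P)$.

In the expanded walk, both edges at a liftable position are up-edges leaving it. Join lets us bypass that position. Both edges at a position of $I$ are light there, so Square lets us bypass it.

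No two positions of $X$ are consecutive in the expanded walk. For two positions of $I$ this holds by choice. A neighbour of a liftable position has a higher level, so it is either inserted or not low. We may therefore bypass all of $X$ at once. Writing $\Phi(X)$ for the contribution of $X$, we obtain
$$\Phi(P')\le\tfrac{17}{16}\Phi(P)-\Phi(X).\tag{3}$$

*Bounding $\Phi(X)$ from below.* Call a position an *anchor* if it is in $X$ or is an end of $P$. We claim that within distance 2 of any position $q$ there is either a position of smaller level or an anchor of the same level.

Suppose that within distance 2 there is no smaller level, and no end of $P$ on the level of $q$. Then $q$ and its same-level neighbours are low. If $q$ is liftable, it is an anchor. Otherwise $q$ or one of its same-level neighbours is free and low. By maximality of $I$, that position or one next to it belongs to $I$. This member of $I$ has the level of $q$ and lies within distance 2 of $q$. The claim follows.

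Apply the claim repeatedly, moving to a smaller level each time until an anchor is found. Every position $q$ is then assigned an anchor that is $d\ge0$ levels lower and at distance at most $2d+2$. For each $d$, an anchor receives at most $4d+5$ positions. Since $\sum_{d\ge0}(4d+5)32^{-d}<8$,
$$\Phi(P)\le8\big(\Phi(X)+32^{-\ell(x)}+32^{-\ell(y)}\big).$$
Substituting into (3) proves the lemma. ∎

Call two level-$j$ nodes *close* if they are joined by a $\tau$-walk with $\Phi\le33\cdot32^{-j}$. Closeness persists over time, since $\frac{15}{16}\cdot33+2<33$.

Applying Lemma 8 a total of $s$ times to a walk $P$ with both ends on level $j$ gives a walk of potential at most
$$e^{-s/16}\,\Phi(P)+32\cdot32^{-j}.\tag{4}$$

**Lemma 9.**

(i) If $u$ and $v$ are at distance at most $d$ in $G_\tau$, then $(u,0)$ and $(v,0)$ are close at time $\lceil16\ln(d+1)\rceil$.

(ii) Suppose that at time $t$ the nodes $x,y$ are close and have up-edges $x\to x'$ and $y\to y'$ of weight at most $\tau$. Then $x',y'$ are close at time $t+112$.

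(iii) Suppose that $x\ne y$ are close at time $t$. Then at every time from $t+32$ on, either $x$ is linked or there is a flat edge $xy$ of weight at most $\tau$.

*Proof.* (i) Apply (4) with $\Phi(P)\le d+1$.

(ii) Let $j=\ell(x)$. Extending the walk by the two up-edges gives potential at most $1058\cdot32^{-(j+1)}$. Apply (4), using $1058<e^7$.

(iii) Let $j=\ell(x)$. The two ends of the walk contribute $2\cdot32^{-j}$. A node below level $j$ would contribute at least $32\cdot32^{-j}$, so there is none. There are also at most 33 positions on level $j$. Hence the maximal initial flat segment has at most 32 edges, and it ends at $y$ or at a linked node.

Call a flat $\tau$-walk from $x$ *useful* if it ends at $y$ or at a linked node. Consider a shortest useful walk at the start of a Rebuild. All its nodes except the last are free, so Keep preserves all its edges. If it has at least two edges, Square shortens it.

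Thus at time $t+31$ there is a useful walk with at most one edge. If it ends at a linked node, then $x$ is linked after the next Relax. Otherwise it is the edge $xy$, which Keep preserves as long as $x$ is free. ∎

We now use all thresholds together.

**Lemma 10 (final state).** The algorithm stops after $T=O(\log D+\Lambda)$ iterations, and $T\le R$. In the final state, every node $x$ of level $j$ satisfies the following.

(A) The edges light at $x$ lead exactly to the nodes of
$$B(x)=\{y\ne x:\ \ell(y)=j,\ \beta(x,y)<a(x)\},$$
and the edge to $y$ has weight $\beta(x,y)$.

(B) $a(x)=\min\{\beta(x,z):\ell(z)=j+1\}$, where the minimum of the empty set is $+\infty$.

*Proof.* Put $t_j=\lceil16\ln(D+1)\rceil+145j$. We prove the following by induction on $j$.

> No level-$j$ node is created after time $t_j$. At time $t_j$, for every $\tau$, any two level-$j$ nodes with $\beta\le\tau$ are close.

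For $j=0$ this is Lemma 9(i). Assume it for $j$.

Apply Lemma 9(iii) with $\tau=\beta(x,y)$. Together with Lemma 7, it shows that (A) holds on level $j$ at every time from $t_j+32$ on.

Consider iteration $t_j+33$. Its first two steps only decrease $a(x)$ and do not change flat edges, so (A) still holds after Relax. Lemma 6 then gives $|B(x)|<b_j$. The set $B(x)$ can only shrink afterwards, so $x$ is never saturated again. Hence no level-$(j+1)$ node is created after time $t_j+33$.

Lemma 9(ii), applied to the twin edges, now gives closeness on level $j+1$ at time $t_j+33+112=t_{j+1}$. This completes the induction.

Next we prove (B). Lemma 7 gives "$\ge$". Suppose that at time $t_j+33$ some node $z=(v,j+1)$ has $\beta(x,z)<a(x)$. The node $y=(v,j)$ has $a(y)=-\infty$, so $y\ne x$ and $y\in B(x)$. By (A), the next Relax makes $a(x)\le\beta(x,z)$. So (B) holds on level $j$ from time $t_j+34$ on.

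Since $D\le2n$ and $L=O(\log\log n)$, we have $t_L+L+36\le R$. By Lemma 6, level $L+1$ is empty at time $t_L+33$, and so it is empty forever.

From time $t_L+34$ on, the nodes, up-edges and light edges are therefore constant. So are the outputs of Keep, Square and Join. The output of Lift on level $j+1$ then depends only on the previous flat edges of level $j$. Consequently the flat edges become constant one level at a time, and iteration $t_L+L+36$ changes nothing.

Finally, consider the first iteration that changes nothing. It has no saturated node, because a saturated node strictly decreases its value $a$. No hitting set is chosen, so every later iteration also changes nothing. The state at which we stop is thus the eventual state, which satisfies (A) and (B). ∎

## 5. Extracting the forest

**Lemma 11 (component labels).** Given the final state, we can answer $O(M)$ queries $(v,\tau)$ in $O(\Lambda)$ rounds and $O(M)$ memory. The answer is a vertex in the component of $v$ in $G_\tau$, and it depends only on that component. The same holds for the graph $G_{<\tau}$ of edges lighter than $\tau$.

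*Proof.* Let $C$ be the component, and let $j$ be the highest level containing a copy of a vertex of $C$. By (B), the copies of vertices of $C$ below level $j$ are linked, and those on level $j$ are free. By (A), the level-$j$ copies form a clique of light edges of weight at most $\tau$.

Start at $(v,0)$ and follow $p$ while $a\le\tau$. By Lemma 7 the walk stays among copies of vertices of $C$. It reaches the clique after at most $L$ lookups.

Return the least vertex name among the final node and its light neighbours at weight at most $\tau$. This is the least name in the clique. It is found by one predecessor search in the node's light edges, sorted by weight and annotated with prefix minima.

For $G_{<\tau}$, use strict inequalities. ∎

If all weights are distinct, Lemma 11 already finishes the job: an edge $uv$ is in the MSF exactly when $u$ and $v$ have different labels in $G_{<w(uv)}$. To handle ties we need one more lemma.

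**Lemma 12 (unweighted forests).** A rooted spanning forest of a small unweighted graph of diameter at most $D$ can be found in $O(\log D+\Lambda)$ rounds and $O(M)$ memory. Its depth is $2^{O(\log D+\Lambda)}$.

*Proof.* Run Section 3 with equal weights. Take the component labels of Lemma 11 as roots.

Identify the copies of each vertex. For $t=T,T-1,\dots,0$ we construct two objects:

* a function $\pi_t:V\to\mathbb Z_{\ge0}$ that is zero on the roots;
* for each non-root $v$, an edge $e_t(v)$ present at time $t$ that joins $v$ to a vertex of smaller $\pi_t$.

*Time $T$.* Let $x=(v,i)$ be the highest copy of a non-root $v$, and put $\pi_T(v)=L+1-i$. If $x$ has an up-edge, take the edge to $p(x)$. Otherwise $x$ is in the clique of Lemma 11, and we take its flat edge to the root.

*From $t$ to $t-1$.* By Lemma 7, expand each $e_t(v)=uv$ into a walk $u=z_0,\dots,z_r=v$ at time $t-1$, with $r\le5$. For $s\ge1$, offer $z_s$ the value $5\pi_t(u)+s$ together with the edge $z_{s-1}z_s$. Each non-root accepts its least offer. Roots keep the value 0.

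A non-root $v$ gets an offer of at most $5\pi_t(u)+5\le5\pi_t(v)$ from its own walk. So $\pi_{t-1}\le5\pi_t$ everywhere. On each walk it follows that $\pi_{t-1}(z_{s-1})\le5\pi_t(u)+s-1$ for all $s\ge1$. Every accepted edge therefore leads to a strictly smaller value.

At time 0 the chosen edges belong to $G$. They form a rooted spanning forest of depth at most $(L+1)5^T$. All values fit in $O(1)$ words because $T\le R$.

*Finding the expansions.* We cannot store the flat edges of every iteration. However, each flat edge at time $t$ arises by $t-s$ consecutive Lifts from an *origin*, for some $s\le t$. The origin is either an input edge ($s=0$) or an edge made by Keep, Square or Join in iteration $s$.

Let each flat edge carry a constant-size record consisting of $s$ and the two ends of its origin. An up-edge is recorded by its ends and its creation time. During the forward run we store two tables.

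1. For each node $x$ and all $s\le t$, store the node reached from $x$ by applying the maps $p$ used in the Rebuild steps of iterations $s+1,\dots,t$, when this is defined. Store the record of the last up-edge used as well.
2. For each edge made by Relax, Keep, Square or Join, store the records of the at most two edges it was made from. If an iteration makes the same edge in several ways, store any one.

The first table is extended by one batch of lookups per iteration. By (1) and (2), the tables occupy $O\big(R\sum_iN_ib_i^2\big)=O(M)$ words.

If $s<t$, the first table recovers the edge that was lifted in iteration $t$ and the two up-edges used. If $s=t$, or if the edge is an up-edge just made by Relax, the second table gives its constituents. Older up-edges expand to themselves. So each backward step takes $O(1)$ rounds. ∎

**Proof of Theorem 1.** Use Lemma 5 to obtain a graph $H$ with at most $M/\sigma$ vertices and $D(H)\le D$. Run Section 3 on $H$.

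For each edge $uv$ of $H$, of weight $\omega$, use Lemma 11 to compute the labels $c_u$ and $c_v$ of its ends in $H_{<\omega}$. If they differ, add an edge between $(\omega,c_u)$ and $(\omega,c_v)$ to an unweighted graph $H^*$. Remove parallel edges, and remember one edge of $H$ for each edge of $H^*$.

Each component of $H^*$ is obtained from a component of some $H_\omega$ by contracting the components of $H_{<\omega}$. Its diameter is therefore at most $D$.

A component of $H^*$ with $k\ge2$ vertices accounts for a drop of $k-1\ge k/2$ in the number of components as the threshold passes $\omega$. Hence $H^*$ has at most $2|V(H)|$ vertices, so it is small.

Compute a spanning forest of $H^*$ by Lemma 12. For every $\omega$, it gives a spanning forest of $H_\omega$ with $H_{<\omega}$ contracted. By Kruskal's rule, these edges form an MSF of $H$. Adding the edges contracted by Lemma 5 gives an MSF of the input. Every stage takes $O(\log D+\Lambda)$ rounds and $O(M)$ memory. ∎

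**Proof of Corollary 3.** Apply Lemmas 5 and 12 with equal weights. Then undo the $O(\Lambda)$ contraction steps in reverse order, as follows.

Identify each star with its centre $c$. Give each leaf the value $\pi(c)+1$ and its edge to $c$. Vertices deleted as isolated become roots. Each forest edge expands into at most three edges, so the backward step of Lemma 12 applies. The result is a rooted spanning forest of depth $h=2^{O(\log d+\Lambda)}$.

Sums along root paths, and sums, minima and maxima over subtrees, take $O(\log h)$ rounds and linear memory by pointer doubling. (For subtrees, in step $i=0,1,\dots$ each vertex sends its current aggregate to its $2^i$-th ancestor.) Subtree sizes, prefix sums over siblings and root-path sums give preorder numbers.

The tree edge above $v$ is a bridge exactly when no non-tree edge leaves the subtree of $v$. As in [15], this is decided by the least and greatest preorder numbers reached by non-tree edges from that subtree. ∎

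## 6. Reducing the total communication

We now add the sampling step of [9]. Sampling alone can greatly increase the diameter [9, Appendix B]. We avoid this by restoring every edge for which we cannot certify a *short* detour in the sample.

**Proof of Theorem 2.** If $m<n\log^{30}n$, Theorem 1 with linear memory already communicates only $O(n\log^{31}n)$ words. So assume $m\ge n\log^{30}n$.

Put $q=1/\log^2n$ and $g=2\lceil\log n\rceil$. Let $S$ contain each edge independently with probability $q$. Call an edge $uv$ *covered* if $u$ and $v$ are at distance at most $g$ in $S_{w(uv)}$.

*Few edges are uncovered.* We combine the argument of [12] with the greedy spanner of [1]. Scan the edges by nondecreasing weight while growing a graph $K\subseteq S$. An edge is a *candidate* if its ends are currently at distance more than $g$ in $K$. Reveal each candidate's coin, and add it to $K$ if it is sampled.

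Every uncovered edge is a candidate. The girth of $K$ exceeds $g$, so the standard girth bound gives $|K|\le n^{1+2/g}+n\le3n$. Having more than $6n/q$ candidates would require at most $3n$ successes in $\lfloor6n/q\rfloor$ independent trials.

By Chernoff bounds, with probability $1-e^{-\Omega(n)}$ there are at most $6n/q\le qm$ uncovered edges and $|S|\le2qm$. If an edge set below exceeds its stated size, we fall back on Theorem 1.

*The filter.* Use the memory parameter $M=\lceil4qm\rceil$, for which $S$ is small. Put
$$s_j=\lceil16\ln(g+1)\rceil+32+144j.$$
Run Section 3 on $S$ for $s_L=O(\log\log n)$ iterations. At time $s_j$, save the values $a$ and $p$ and the light edges of level $j$.

Consider an edge $uv\notin S$ of weight $\tau$. Start with $x_0=(u,0)$ and $y_0=(v,0)$. While both saved values $a(x_j)$ and $a(y_j)$ are at most $\tau$, move to the saved parents $x_{j+1}=p(x_j)$ and $y_{j+1}=p(y_j)$. This stops at some level $j\le L$. Discard $uv$ if $x_j=y_j$, or if there is a saved edge $x_jy_j$ of weight at most $\tau$.

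Every covered edge outside $S$ is discarded. Indeed, Lemma 9(i) and (ii) show inductively that $x_j$ and $y_j$ are close at time $s_j-32$. At the stopping level, one of them is free at time $s_j$. By Lemma 9(iii), they are equal or joined by an edge of weight at most $\tau$. That edge is light at the free node, so it was saved.

Conversely, by Lemma 7, the ends of a discarded edge of weight $\tau$ are joined in $S_\tau$ by at most $(2L+1)5^{s_L}=\log^{O(1)}n$ edges.

Let $G'$ consist of $S$ and the edges not discarded. It has at most $3qm$ edges. It has the same components as $G$ at every threshold, and $D(G')\le D\log^{O(1)}n$. An MSF of $G'$ is therefore an MSF of $G$. Theorem 1 finds one in $O(\log D+\log\log n)$ rounds with memory $O(M)$.

*Communication.* The runs on $S$ and $G'$ take $O(\log n)$ rounds on machines of total capacity $O(M)$. Together they communicate $O(m/\log n)$ words.

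For the filter, precompute each vertex's chain of saved parents and the running maxima of $a$ along it. This costs $n\log^{O(1)}n$ words. One predecessor search for each end of an edge then gives the level at which that end would stop, and $j$ is the smaller of the two. A constant number of lookups fetch $x_j$, $y_j$ and the saved edge.

The full edge set thus takes part in only $O(1)$ rounds, which communicate $O(m)$ words. ∎
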